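\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{{\rm h}}
\newcommand{\eqdefa}{\overset{\rm def}{=}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Serrin condition for one bent component]
{On the Serrin condition for one bent component of the 3-D Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be a suitable weak solution of the 3-D incompressible Navier-Stokes system, and let $A$ be a nonnegative symmetric matrix of rank at least two. We prove that $v$ is regular at the origin as soon as the single scalar $(v|Ax)/|Ax|$ belongs to $L^p_t(L^q_x)$, with $2/p+3/q=1$ and $3<q<\infty$. Nothing is assumed on the other components. Rank one corresponds to the one component Serrin problem, which we do not solve. However, the conclusion persists for a direction field which becomes constant at the origin, up to sign and away from one plane, at a logarithmic rate. We also obtain a one component Caffarelli-Kohn-Nirenberg criterion without a Type I assumption, and a scaling invariant criterion on a single entry of the gradient.
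\end{abstract}
\maketitle

\section{Introduction}

We ask how little of the velocity must be controlled in order to exclude a singular point of the incompressible Navier-Stokes system
\begin{equation*}
(NS)\qquad \partial_t v+\dive(v\otimes v)-\Delta v+\nabla\Pi=0,\qquad \dive v=0,
\end{equation*}
in three space dimensions. The point under study is always placed at $(t,x)=(0,0)$, and we work in the following class.

\begin{defi}\label{suitable}
{\sl Let $K$ be an open subset of $\R^3$, possibly unbounded, which contains $0$, and let $I=]-R^2,0[$. A distributional solution of $(NS)$ in $I\times K$ is suitable if
$$v\in L^\infty(I;L^2(K)),\qquad \nabla v\in L^2(I\times K),\qquad \Pi\in L^{\frac32}(I\times K),$$
and if, for every nonnegative $\phi$ in $C_c^\infty(]-R^2,0]\times K)$ and almost every $t$ in $I$,
\begin{equation}\label{LEI}
\begin{split}
\int |v(t)|^2&\phi(t)\,dx+2\int_{-R^2}^t\!\int|\nabla v|^2\phi\,dx\,dt'\\
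&\le\int_{-R^2}^t\!\int\Bigl(|v|^2(\partial_t+\Delta)\phi+(|v|^2+2\Pi)\,(v|\nabla\phi)\Bigr)dx\,dt'.
\end{split}
\end{equation}
It is singular at the origin if $v$ is unbounded in $]-r^2,0[\times B(0,r)$ for all small $r$.}
\end{defi}

The Fujita-Kato solution \cite{FK} with data in $L^2\cap\dot H^{\frac12}$ is suitable up to its lifespan $T^\star$. If $T^\star$ is finite, this solution has a singular point at time $T^\star$ (see \cite{RS}). The results below apply at each such point.

The Ladyzhenskaya-Prodi-Serrin criterion excludes singularities when the whole velocity belongs to $L^p_t(L^q_x)$ with
\begin{equation}\label{serrin}
\frac2p+\frac3q=1,\qquad q>3.
\end{equation}
The case $q=3$ is due to L. Escauriaza, G. Seregin and V. \v Sver\'ak \cite{ESS}. For one component, the following scaling invariant result is known.

\begin{thm}[\cite{CZ,CZZ,HLLZ,GXZ}]\label{known}
{\sl If the lifespan $T^\star$ of a Fujita-Kato solution is finite, then for every $p$ in $]2,\infty[$ and every unit vector $e$,
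$$\int_0^{T^\star}\|(v(t)|e)\|^p_{\dot H^{\frac12+\frac2p}}\,dt=\infty.$$}
\end{thm}

The range $4<p<6$ is due to J.-Y. Chemin and P. Zhang \cite{CZ}, the range $4<p<\infty$ to J.-Y. Chemin, P. Zhang and Z. Zhang \cite{CZZ}, and the remaining values to B. Han, Z. Lei, D. Li and N. Zhao \cite{HLLZ}. These works make an additional assumption on the initial vorticity, which is removed in \cite{GXZ}. A Besov refinement is given in \cite{LYZ}.

The question behind these results is whether $\dot H^{\frac12+\frac2p}$ may be replaced by the larger space $L^q$ of \eqref{serrin}. D. Chae and J. Wolf \cite{CW} obtained regularity when $2/p+3/q<1$. W. Wang, D. Wu and Z. Zhang \cite{WWZ} reached equality, with the Lorentz space $L^{p,1}$ in time in place of $L^p$. The Lebesgue condition itself is known to suffice under a Type I bound on the whole velocity \cite{BK}, or when it is imposed on two components (see \cite{WZZ}). The situation is similar for two related questions. The one component $\varepsilon$-regularity criterion of \cite{KRZ} has a threshold which depends on the size of the whole solution (see also \cite{KN}). The criteria of C. Cao and E. Titi \cite{CT} on one entry of $\nabla v$ are not scaling invariant.

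We do not settle these questions for a constant direction $e$. Nor do we settle the limiting case $p=\infty$ raised in \cite{CZZ}. What we prove is that the Serrin condition on one component is sufficient once the direction is bent, however slightly.

\begin{thm}\label{thmA}
{\sl Let $A$ be a nonnegative symmetric $3\times3$ matrix of rank at least two, normalized so that its largest eigenvalue is $1$. Set
$$n_A(x)\eqdefa\frac{Ax}{|Ax|}\quad\text{and}\quad K\eqdefa\{x\in\R^3\,/\,(Ax|x)<R^2\}.$$
Let $v$ be a suitable solution in $]-R^2,0[\times K$ which is singular at the origin. Then for every finite $(p,q)$ satisfying \eqref{serrin},
\begin{equation}\label{concl}
\int_{-R^2}^0\|(v(t)|n_A)\|_{L^q(K)}^p\,dt=\infty .
\end{equation}
If $A$ is invertible, this also holds for $(p,q)=(2,\infty)$. Moreover, for a universal constant $c_0>0$,
\begin{equation}\label{concl3}
\|(v|n_A)\|_{L^\infty(]-R^2,0[;L^3(K))}\ge c_0(\tr A-1).
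\end{equation}}
\end{thm}

If $A$ is the identity, the scalar $(v|n_A)$ is the spherical radial velocity. If $A={\rm diag}(1,1,0)$, it is the cylindrical radial velocity, for which a Serrin criterion was proved for axisymmetric solutions by J. Neustupa and M. Pokorn\'y \cite{NP}. No symmetry is needed here. If $A={\rm diag}(\delta,\delta,1)$ with $\delta$ small, then $n_A$ is close to $\pm e_3$ outside a thin wedge around the horizontal plane, and $\delta=0$ is the open problem.

The bending may even vanish at the origin. We write $x=(x_\h,x_3)$.

\begin{thm}\label{thmB}
{\sl Let $(p,q)$ be finite and satisfy \eqref{serrin}, and let $\delta$ be in $]0,2/3]$. Set
$$n\eqdefa\frac N{|N|}\quad\text{with}\quad N(x)\eqdefa\bigl(\mu(|x_\h|)\,x_\h,\,x_3\bigr)\quad\text{and}\quad \mu(\rho)\eqdefa\frac{\delta}{\log^{\frac1p}(e+\rho^{-1})}\,\cdotp$$
If $v$ is a suitable solution in $]-R^2,0[\times B(0,R)$ which is singular at the origin, then
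$$\int_{-R^2}^0\|(v(t)|n)\|_{L^q(B(0,R))}^p\,dt=\infty .$$}
\end{thm}

Here $n(x)$ tends to $\pm e_3$ when $x$ tends to $0$ in any cone $|x_3|\ge\eta|x|$ with $\eta>0$. Our last statement concerns the two related questions.

\begin{thm}\label{thmC}
{\sl Let $v$ be a suitable solution in $]-R^2,0[\times B(0,R)$ which is singular at the origin. Then, for a universal constant $\varepsilon_0>0$,
\begin{equation}\label{onecompCKN}
\limsup_{r\to0}\frac1{r^3}\int_{-r^2}^0\int_{B(0,r)}\bigl|\nabla(v|x)\bigr|^2dx\,dt\ge\varepsilon_0 .
\end{equation}
Moreover, if $3/2<q<3$ and $2/a+3/q=2$, then the radial-radial entry of $\nabla v$ satisfies
\begin{equation}\label{entry}
\int_{-R^2}^0\Bigl\|\sum_{i,j}\frac{x_ix_j}{|x|^2}\,\partial_iv^j(t)\Bigr\|_{L^q(B(0,R))}^a dt=\infty .
\end{equation}}
\end{thm}

Let us compare these results with Theorem \ref{known}. They involve the Serrin norm itself, with no derivative and no Lorentz refinement. On the other hand, the direction field is attached to the point under study. They are therefore pointwise criteria, like those of \cite{CKN} and \cite{GKT}, and not continuation criteria in terms of one scalar fixed in advance.

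\section{Ideas of the proof and structure of the paper}

The three theorems follow from one inequality. It says that at a singular point the velocity across a family of surfaces must, on average over the scales, dominate the curvature of these surfaces. We first describe the surfaces.

\begin{defi}\label{admissible}
{\sl A function $\psi$ in $C^2(\R^2)$ is admissible if
$$\psi(0)=0,\qquad|\nabla\psi|^2\le4\psi\qquad\text{and}\qquad0\le\Delta\psi\le4 .$$
We then set
$$d(x)\eqdefa\bigl(\psi(x_\h)+x_3^2\bigr)^{\frac12},\qquad N\eqdefa\tfrac12\nabla(d^2),\qquad \kappa(s)\eqdefa\tfrac12\inf_{|x_\h|\ge s^2}\Delta\psi(x_\h),$$
$$K(r)\eqdefa\{d<r\},\qquad I(r)\eqdefa\,]-r^2,0[\,,\qquad Q(r)\eqdefa I(r)\times K(r).$$}
\end{defi}

The function $\kappa$ is nondecreasing, with values in $[0,2]$. We have $|N|\le d$. Thus $(d^2+\varepsilon)^{\frac12}$ is $1$-Lipschitz for every $\varepsilon>0$, and so is $d$. In particular
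\begin{equation}\label{geom}
|x_3|\le d(x)\le|x|\quad\text{and}\quad|x-y|\ge|d(x)-d(y)| .
\end{equation}

\begin{thm}\label{main}
{\sl Let $q$ be in $[3/2,\infty[$ and define $a$ by $2/a+3/q=2$. There is a constant $c_q>0$, depending only on $q$, with the following property. Let $\psi$ be admissible, let $R\le1$, and let $v$ be a suitable solution in $Q(R)$ which is singular at the origin. Set
$$G(s)\eqdefa s^{-2}\|(v|N)\|_{L^a(I(s);L^q(K(s)))}.$$
Then there is a finite constant $C_0$ such that, for all $r$ in $]0,R]$,
\begin{equation}\label{mainineq}
\int_r^R\log\bigl(1+G(s)\bigr)\frac{ds}s\ge c_q\int_r^R\kappa(s)\frac{ds}s-C_0 .
\end{equation}}
\end{thm}

It is enough to treat the case $R=1$. Indeed, replace $v$ by $Rv(R^2t,Rx)$ and $\psi$ by $R^{-2}\psi(Rx_\h)$, which is still admissible. Then $G(s)$ becomes $G(Rs)$, and the new function $\kappa(s)$ is at least $\kappa(Rs)$. We may also assume that $G$ is finite on $]0,1[$, since otherwise the left-hand side of \eqref{mainineq} is infinite for every $r<1$. We work under these assumptions until the end of the proof of Theorem \ref{main}. The letter $C$ denotes constants depending only on $q$, and $C_0$ denotes constants which may also depend on the solution.

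The starting point is due to Chae and Wolf \cite{CW}. The only cubic term in \eqref{LEI} contains the factor $(v|\nabla\phi)$. If $\phi$ depends on $x_3$ and $t$ only, this factor is a multiple of $v^3$, and \eqref{LEI} becomes linear in the energy. Chae and Wolf take for $\phi$ the one-dimensional backward heat kernel. This kernel has size $r^{-1}$ at scale $r$, which is exactly the normalization of the scaling invariant energy. Diffusion therefore gains nothing from one scale to the next, while the flux loses a factor $1+CG$ at each dyadic scale. These losses must be summable, which explains the space $L^{p,1}$ in \cite{WWZ}.

We take $\phi$ to be a function of $d$ and $t$. The inequality remains linear, and it involves only the scalar $(v|N)$. But now $\dive N=1+\frac12\Delta\psi$, so a Gaussian in $d$ may grow faster than $r^{-1}$ and still be a supersolution of the backward heat equation. This gains a factor $1-c\kappa$ at each scale. The losses no longer need to be summable: it is enough that they be smaller than the gains on average.

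To state the resulting estimate, set $r_k\eqdefa2^{-k}$, $\beta\eqdefa\min\{2/q,2/3\}$, $\gamma\eqdefa\beta/16$, and
\begin{equation}\label{defE}
\begin{split}
E_k&\eqdefa\frac1{r_k}\Bigl(\|v\|^2_{L^\infty(I(r_k);L^2(K(r_k)))}+\|\nabla v\|^2_{L^2(Q(r_k))}\Bigr),\\
S_k&\eqdefa\sum_{j=0}^{k-1}2^{-\beta(k-j)}E_j .
\end{split}
\end{equation}
All these numbers are finite, and $E_k\le2E_{k-1}\le CS_k$.

\begin{prop}\label{energy}
{\sl For any suitable solution in $Q(1)$ and any $k\ge3$,
$$S_{k+1}\le C_0\exp\Bigl(C\int_{r_k}^1\log\bigl(1+G(s)\bigr)\frac{ds}s-\gamma\int_{r_k}^1\kappa(s)\frac{ds}s\Bigr).$$}
\end{prop}

The constant $C$ does not depend on $\psi$. This uniformity is what allows the bending to vanish in Theorem \ref{thmB}.

The third section contains the estimates on $|v|^2$ and on the pressure in the sets $K(r)$. The fourth section proves Proposition \ref{energy}. The last section deduces Theorem \ref{main} and the theorems of the introduction.

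\section{Non linear inequalities in the sets $K(r)$}

In this section $m$ denotes either $q$ or $3$, and $b$ is defined by $2/b+3/m=2$. Primes denote conjugate exponents. We have
\begin{equation}\label{expo}
1<m'\le3,\qquad \frac1{b'}=\frac3{2m}\qquad\text{and}\qquad\frac2{b'}+\frac3{m'}=3 .
\end{equation}

\begin{lem}\label{sobolev}
{\sl For $k\ge1$ and $\ell>0$,
\begin{align}
\bigl\||v|^2\bigr\|_{L^{b'}(I(r_k);L^{m'}(K(r_k)))}&\le Cr_kE_{k-1},\label{sob1}\\
\int_{Q(r_k)\cap\{|x_1|<\ell\}}|v|^2dx\,dt&\le C\ell\,r_k^2E_{k-1}.\label{sob2}
\end{align}}
\end{lem}

\begin{proof}
Let $f\eqdefa v\min\{1,(3-2d/r_k)_+\}$, extended by zero. The cut-off equals $1$ on $K(r_k)$, is supported in $\{d\le3r_k/2\}$, and is $2/r_k$-Lipschitz. Hence
$$\|f\|^2_{L^\infty(I(r_k);L^2(\R^3))}+\|\nabla f\|^2_{L^2(I(r_k)\times\R^3)}\le Cr_kE_{k-1}.$$
The Gagliardo-Nirenberg inequality
$$\|f\|^2_{L^{2m'}}\le C\|f\|_{L^2}^{2-\frac3m}\|\nabla f\|_{L^2}^{\frac3m}$$
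and the relation $3b'/m=2$ give \eqref{sob1}. Next, for almost every $x_1$,
$$\int_{\R^2}|f(x_1,x_2,x_3)|^2dx_2\,dx_3\le2\|f\|_{L^2}\|\partial_1f\|_{L^2}.$$
Integrating over $|x_1|<\ell$, and then in time by the Cauchy-Schwarz inequality, we obtain \eqref{sob2}.
\end{proof}

With $m=3$, Inequality \eqref{sob1} shows that $v$ belongs to $L^3(Q(1/2))$. Denoting by $\mathcal R_i$ the Riesz transforms, we set, for $t$ in $I(1/2)$,
$$\Pi_1\eqdefa\sum_{i,j}\mathcal R_i\mathcal R_j\bigl({\bf 1}_{K(1/2)}v^iv^j\bigr)\quad\text{and}\quad h\eqdefa\Pi-\Pi_1 .$$
Both functions belong to $L^{\frac32}(Q(1/2))$, and $h(t)$ is harmonic in $K(1/2)$ for almost every $t$.

\begin{lem}\label{pressure}
{\sl For almost every $t$ in $I(1/2)$,
\begin{equation}\label{harm}
\|h(t)\|_{L^\infty(K(1/4))}+\|h(t)\|_{H^1(K(1/4))}\le C\|h(t)\|_{L^{\frac32}(K(1/2))}.
\end{equation}
Moreover, for $k\ge2$,
\begin{equation}\label{pres}
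\|\Pi_1\|_{L^{b'}(I(r_k);L^{m'}(K(r_k)))}\le Cr_kS_k .
\end{equation}}
\end{lem}

\begin{proof}
Let $\zeta$ be a smooth radial function with integral $1$, supported in $B(0,1/4)$. By \eqref{geom}, the set $K(1/4)+B(0,1/4)$ is contained in $K(1/2)$. The mean value property gives $h=\zeta\star({\bf 1}_{K(1/2)}h)$ on $K(1/4)$, and \eqref{harm} follows from Young's inequality.

To prove \eqref{pres}, we split $K(1/2)$ into $K(r_{k-1})$ and the shells $K(r_j)\setminus K(r_{j+1})$ for $1\le j\le k-2$. The Riesz transforms are bounded on $L^{m'}$. By \eqref{sob1}, the contribution of $K(r_{k-1})$ is thus at most $Cr_kE_{k-2}$.

If $x$ is in $K(r_k)$ and $y$ is in the $j$-th shell, then $|x-y|\ge r_j/4$ by \eqref{geom}. The contribution of this shell to $|\Pi_1(t,x)|$ is therefore at most
$$C\int_{K(r_j)}\frac{|v(t,y)|^2}{(r_j+|x_\h-y_\h|)^3}\,dy .$$
The set $K(r_k)$ is contained in the slab $|x_3|<r_k$. On this slab, the $L^{m'}$ norm of the kernel with respect to $x$ is at most $Cr_k^{1/m'}r_j^{2/m'-3}$. For almost every $t$ in $I(r_k)$, the integral of $|v(t)|^2$ over $K(r_j)$ is at most $r_jE_j$. By Minkowski's inequality and \eqref{expo}, the shell contributes to the left-hand side of \eqref{pres} at most
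$$Cr_k^{\frac2{b'}+\frac1{m'}}r_j^{\frac2{m'}-2}E_j=Cr_k\Bigl(\frac{r_k}{r_j}\Bigr)^{\frac2m}E_j .$$
Since $2/m\ge\beta$, summation over $j$ concludes the proof.
\end{proof}

\section{Proof of the estimate for the energy}

For $s$ in $]0,1]$, we set
$$W(s)\eqdefa\exp\Bigl(\gamma\int_s^1\kappa(\sigma)\frac{d\sigma}\sigma\Bigr)\quad\text{and}\quad W_j\eqdefa W(r_j).$$
The function $W$ is locally Lipschitz. Since $0\le\kappa\le2$ and $2\gamma\le1/12$, we have
\begin{equation}\label{Wslow}
W(s')\le W(s)\le\Bigl(\frac{s'}s\Bigr)^{2\gamma}W(s')\quad\text{for } s\le s',\qquad\text{and}\qquad W_j\le r_j^{-\frac1{12}}.
\end{equation}
Fix $k\ge3$. On $Q(r_2)$ we define
$$\Phi(t,x)\eqdefa\frac{W(\sqrt\tau)}{\sqrt\tau}\exp\Bigl(-\frac{d(x)^2}{4\tau}\Bigr)\quad\text{with}\quad\tau\eqdefa r_k^2-t .$$
We split $Q(r_2)$ into $P_k\eqdefa Q(r_k)$ and the sets $P_j\eqdefa Q(r_j)\setminus Q(r_{j+1})$ for $2\le j<k$.

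\begin{lem}\label{weight}
{\sl We have, almost everywhere in $Q(r_2)$,
\begin{equation}\label{super}
\nabla\Phi=-\frac\Phi{2\tau}N\quad\text{and}\quad(\partial_t+\Delta)\Phi\le\frac\Phi\tau\,{\bf 1}_{\{|x_\h|<\tau\}} .
\end{equation}
Moreover $\Phi\ge C^{-1}W_kr_k^{-1}$ on $P_k$, and, for $2\le j\le k$,
\begin{equation}\label{size}
\tau\le2r_j^2,\qquad\Phi\le C\frac{W_j}{r_j}\quad\text{and}\quad\frac\Phi\tau\le C\frac{W_j}{r_j^3}\qquad\text{on }P_j .
\end{equation}}
\end{lem}

\begin{proof}
The formula for $\nabla\Phi$ is immediate. It gives
$$\frac{\Delta\Phi}\Phi=\frac{|N|^2}{4\tau^2}-\frac{1+\frac12\Delta\psi}{2\tau}\,\cdotp$$
On the other hand,
$$\frac{\partial_t\Phi}\Phi=\frac{1+\gamma\kappa(\sqrt\tau)}{2\tau}-\frac{d^2}{4\tau^2}\,\cdotp$$
Since $|N|\le d$, we deduce that
$$(\partial_t+\Delta)\Phi\le\frac\Phi{2\tau}\Bigl(\gamma\kappa(\sqrt\tau)-\frac12\Delta\psi\Bigr).$$
If $|x_\h|\ge\tau$, the last bracket is nonpositive by the definition of $\kappa$. It is at most $2$ everywhere. This proves \eqref{super}.

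On $P_k$ we have $r_k^2\le\tau\le2r_k^2$ and $d<r_k$, which gives the lower bound. On $P_j$ we have $\tau\le2r_j^2$, and either $\tau\ge r_j^2/4$ or $d\ge r_j/2$. If $\tau\ge r_j^2/4$, then \eqref{size} follows from \eqref{Wslow}. Otherwise $y\eqdefa r_j/\sqrt\tau$ is larger than $2$, and \eqref{Wslow} gives
$$\frac\Phi\tau\le\frac{W_j}{r_j^3}\,y^4e^{-\frac{y^2}{16}}\le C\frac{W_j}{r_j^3}\,\cdotp$$
The bound on $\Phi$ follows after multiplication by $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,r_3^2]$ and to $0$ on $[r_2^2/2,\infty[$. We use in \eqref{LEI} the test function
$$\phi\eqdefa\Phi\,\chi(d^2)\,\chi(-t).$$
It equals $\Phi$ on $Q(r_3)$ and vanishes outside $Q(r_2)$. It is $C^2$ in $x$ and Lipschitz in $t$, and $\phi$, $\partial_t\phi$, $\nabla\phi$ and $\Delta\phi$ are bounded. The functions $|v|^2$, $|v|^3$ and $|\Pi||v|$ are integrable on $Q(1/2)$. Thus \eqref{LEI} holds for $\phi$, by mollification and, if $K(1)$ is unbounded, by a cut-off at infinity.

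By \eqref{harm} and $\dive v=0$, for almost every $t$,
$$\int h\,(v|\nabla\phi)\,dx=-\int\phi\,(v|\nabla h)\,dx .$$
Using the lower bound of Lemma \ref{weight} on the left-hand side of \eqref{LEI}, we obtain
\begin{equation}\label{start}
W_kE_k\le C\sum_{j=2}^k(D_j+F_j+H_j),
\end{equation}
where
\begin{align*}
D_j&\eqdefa\int_{P_j}|v|^2\bigl((\partial_t+\Delta)\phi\bigr)_+\,dx\,dt,\\
F_j&\eqdefa\int_{P_j}\bigl(|v|^2+|\Pi_1|\bigr)\,|(v|\nabla\phi)|\,dx\,dt,\\
H_j&\eqdefa\int_{P_j}\phi\,|v|\,|\nabla h|\,dx\,dt .
\end{align*}
On $P_2$, Lemma \ref{weight} bounds $\phi$, $|\nabla\phi|$ and $((\partial_t+\Delta)\phi)_+$ independently of $k$. Hence $D_2+F_2+H_2\le C_0$. Now let $3\le j\le k$, so that $\phi=\Phi$ on $P_j$.

\smallskip
\noindent$\bullet$ {\it The diffusion term.} By \eqref{super}, \eqref{size}, and \eqref{sob2} with $\ell=2r_j^2$,
$$D_j\le C\frac{W_j}{r_j^3}\int_{Q(r_j)\cap\{|x_1|<2r_j^2\}}|v|^2dx\,dt\le Cr_jW_jS_j .$$

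\noindent$\bullet$ {\it The flux term.} By \eqref{super} and \eqref{size}, we have $|(v|\nabla\phi)|\le CW_jr_j^{-3}|(v|N)|$ on $P_j$. H\"older's inequality, with \eqref{sob1} and \eqref{pres} for $m=q$, gives
$$F_j\le C\frac{W_j}{r_j^3}\,\bigl(r_jS_j\bigr)\bigl(r_j^2G(r_j)\bigr)=CG(r_j)W_jS_j .$$

\noindent$\bullet$ {\it The harmonic pressure.} By \eqref{harm} and H\"older's inequality in time,
$$\int_{I(r_j)}\|\nabla h(t)\|_{L^2(K(1/4))}\,dt\le Cr_j^{\frac23}\|h\|_{L^{\frac32}(Q(1/2))}.$$
Therefore
$$H_j\le C\frac{W_j}{r_j}\,(r_jE_j)^{\frac12}\,r_j^{\frac23}\|h\|_{L^{\frac32}(Q(1/2))}\le Cr_j^{\frac16}W_jS_j+C_0\,r_j^{\frac16}W_j .$$
By \eqref{Wslow}, the last term is at most $C_0r_j^{\frac1{12}}$, which is summable in $j$.

\smallskip
Inserting these three estimates in \eqref{start}, we find that for every $k\ge3$,
\begin{equation}\label{rec}
W_kE_k\le C_0+C\sum_{j=3}^kg_jW_jS_j\quad\text{with}\quad g_j\eqdefa G(r_j)+r_j^{\frac16}.
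\end{equation}
Let $Y_k\eqdefa\max_{0\le j\le k}W_jE_j$. Since $2\gamma<\beta$, Inequality \eqref{Wslow} yields
\begin{equation}\label{SY}
W_jS_j\le\sum_{i=0}^{j-1}2^{-(\beta-2\gamma)(j-i)}W_iE_i\le CY_{j-1}.
\end{equation}
We enlarge $C_0$ so that $Y_2\le C_0$. Then \eqref{rec} gives $Y_k\le C_0+C\sum_{j=3}^kg_jY_{j-1}$, and by induction
$$Y_k\le C_0\prod_{j=3}^k(1+Cg_j)\le C_0\prod_{j=3}^k\bigl(1+Cr_j^{\frac16}\bigr)\prod_{j=3}^k\bigl(1+CG(r_j)\bigr).$$
The first product on the right is bounded independently of $k$. For the second, note that $G(r_j)\le4G(s)$ when $s$ is in $[r_j,2r_j]$, and that $1+Mx\le(1+x)^M$ for $M\ge1$ and $x\ge0$. Hence
$$\log\bigl(1+CG(r_j)\bigr)\le C\int_{r_j}^{2r_j}\log\bigl(1+G(s)\bigr)\frac{ds}s\,\cdotp$$
Finally, \eqref{SY} and $W_{k+1}\ge W_k$ give $S_{k+1}\le CY_k/W_k$. This is the claimed estimate.
\end{proof}

\section{Conclusion of the proof of the theorems}

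We use the classical one scale regularity criterion in the following form.

\begin{thm}[\cite{CKN,Lin}; see also \cite{ESS}]\label{ckn}
{\sl There is a universal constant $\varepsilon_\star>0$ such that, if $(v,\Pi)$ is suitable in $I(r)\times B(0,r)$ and
$$\frac1{r^2}\int_{I(r)\times B(0,r)}\bigl(|v|^3+|\Pi|^{\frac32}\bigr)dx\,dt<\varepsilon_\star,$$
then $v$ is bounded in $I(r/2)\times B(0,r/2)$.}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{geom}, the ball $B(0,r_k)$ is contained in $K(r_k)$. We apply \eqref{sob1} and \eqref{pres} with $m=3$, so that $(b',m')=(2,3/2)$, and then H\"older's inequality in time. Together with \eqref{harm}, this gives for $k\ge2$
$$\frac1{r_k^2}\int_{I(r_k)\times B(0,r_k)}\bigl(|v|^3+|\Pi|^{\frac32}\bigr)dx\,dt\le CS_k^{\frac32}+C_0r_k .$$
Since the origin is singular, Theorem \ref{ckn} shows that $S_k\ge C^{-1}$ for all large $k$. Taking logarithms in Proposition \ref{energy}, we obtain \eqref{mainineq} with $c_q=\gamma/C$, for $r=r_k$ and $k$ large. The left-hand side of \eqref{mainineq} is nonnegative and nonincreasing in $r$, and $\kappa\le2$. The inequality therefore extends to all $r$ in $]0,1]$, with a larger $C_0$.
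\end{proof}

The link with the Serrin condition is made by the following lemma. From now on we assume, as we may, that $R\le1$.

\begin{lem}\label{hardy}
{\sl Let $(p,q)$ be finite and satisfy \eqref{serrin}. Let $\psi$ be admissible and $n\eqdefa N/|N|$. If $(v|n)$ belongs to $L^p(I(R);L^q(K(R)))$, then
$$\int_r^RG(s)\frac{ds}s=o\Bigl(\log^{1-\frac1p}\frac1r\Bigr)\quad\text{as }r\to0 .$$}
\end{lem}

\begin{proof}
Let $B(t)\eqdefa\|(v(-t)|n)\|_{L^q(K(R))}$. We have $|N|\le s$ on $K(s)$, and $1/a=1/p+1/2$. Thus
$$G(s)\le s^{\frac2p}\Bigl(\frac1{s^2}\int_0^{s^2}B(t)^a\,dt\Bigr)^{\frac1a}.$$
Since $p/a>1$, Hardy's inequality gives
$$\int_0^RG(s)^p\frac{ds}s\le\frac12\int_0^{R^2}\Bigl(\frac1\sigma\int_0^\sigma B(t)^a\,dt\Bigr)^{\frac pa}d\sigma\le C\int_0^{R^2}B(t)^p\,dt<\infty .$$
For $r<\rho<R$, H\"older's inequality then yields
$$\int_r^RG(s)\frac{ds}s\le\int_\rho^RG(s)\frac{ds}s+\Bigl(\int_0^\rho G(s)^p\frac{ds}s\Bigr)^{\frac1p}\log^{1-\frac1p}\frac1r\,\cdotp$$
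We let $r$, and then $\rho$, tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
After a rotation, $A={\rm diag}(a_1,a_2,1)$ with $a_1$ and $a_2$ in $[0,1]$. The function $\psi=a_1x_1^2+a_2x_2^2$ is admissible, and $N=Ax$. Moreover $\kappa$ is the constant $\tr A-1$, which is positive because the rank of $A$ is at least two. Theorem \ref{main} gives, for every exponent $q$ in $[3/2,\infty[$,
\begin{equation}\label{cesaro}
\int_r^RG(s)\frac{ds}s\ge c_q(\tr A-1)\log\frac Rr-C_0 .
\end{equation}
Together with Lemma \ref{hardy}, this proves \eqref{concl}.

Now take $q=3$, so that $a=2$. Then $G(s)$ is at most the left-hand side of \eqref{concl3}. Thus \eqref{cesaro} implies \eqref{concl3} with $c_0=c_3$.

Finally, if $A$ is invertible, the volume of $K(s)$ is a constant multiple of $s^3$. For the same exponents we get
$$G(s)\le C_A\|(v|n_A)\|_{L^2(I(s);L^\infty(K))}.$$
If $(v|n_A)$ belonged to $L^2_t(L^\infty_x)$, then $G(s)$ would tend to $0$ with $s$, contradicting \eqref{cesaro}.
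\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
With $\rho=|x_\h|$, set
$$\psi(x_\h)\eqdefa2\int_0^\rho s\,\mu(s)\,ds .$$
Then $\nabla\psi=2\mu(\rho)x_\h$, so the field $N$ of Definition \ref{admissible} is the one in the statement. A direct computation gives $0\le\rho\mu'(\rho)\le\mu(\rho)$. Since $\mu(\rho)$ tends to $0$ with $\rho$, the function $\psi$ is of class $C^2$. Since $\mu(s)/s$ is nonincreasing, we have $\psi\ge\frac23\mu(\rho)\rho^2$. Using $\mu\le2/3$, we find that
$$|\nabla\psi|^2=4\mu^2\rho^2\le6\mu\psi\le4\psi\quad\text{and}\quad4\mu\le\Delta\psi=4\mu+2\rho\mu'\le4 .$$
Thus $\psi$ is admissible and $\kappa(s)\ge2\mu(s^2)$. The sets $K(s)$ shrink to the origin, so $K(R_1)$ is contained in $B(0,R)$ for some $R_1\le R$. For some $c>0$ and all small $r$,
$$\int_r^{R_1}\kappa(s)\frac{ds}s\ge c\,\delta\log^{1-\frac1p}\frac1r\,\cdotp$$
If $(v|n)$ belonged to $L^p_t(L^q_x)$, Lemma \ref{hardy} would contradict Theorem \ref{main} in $Q(R_1)$.
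\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We take $\psi=|x_\h|^2$, so that $N=x$, $K(s)=B(0,s)$ and $\kappa=2$. In both parts below, $G$ is finite because $v$ belongs to the energy space. Theorem \ref{main} then implies that
\begin{equation}\label{limsup}
\limsup_{s\to0}G(s)\ge2c_q .
\end{equation}

Since $v$ is divergence free and $x=\frac12\nabla(|x|^2-s^2)$, the function $(v|x)$ has mean zero on $B(0,s)$. For $(a,q)=(2,3)$, the Poincar\'e-Sobolev inequality gives
$$G(s)\le Cs^{-\frac32}\|\nabla(v|x)\|_{L^2(Q(s))}.$$
Inequality \eqref{onecompCKN} now follows from \eqref{limsup}.

Next let $3/2<q<3$, and suppose that the integral in \eqref{entry} is finite. Set $w\eqdefa(v|x)/|x|$ and $\rho\eqdefa|x|$. The entry in \eqref{entry} is $\partial_\rho w$. Let $\zeta$ be a smooth radial cut-off supported in $B(0,R)$ and equal to $1$ on $B(0,R/2)$. Since $q<3$, Hardy's inequality on each ray gives, for almost every $t$,
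$$\Bigl\|\frac{\zeta w}{|x|}\Bigr\|_{L^q}\le\frac q{3-q}\,\|\partial_\rho(\zeta w)\|_{L^q}.$$
As $2/a+3/q\ge3/2$, the energy bounds imply that $v$ belongs to $L^a(I(R);L^q(B(0,R)))$. Hence $w/|x|$ belongs to $L^a(I(R);L^q(B(0,R/2)))$. For $s\le R/2$, we have
$$G(s)\le\bigl\|w/|x|\bigr\|_{L^a(I(s);L^q(B(0,s)))}.$$
The right-hand side tends to $0$ with $s$, because $a$ is finite. This contradicts \eqref{limsup}.
\end{proof}

For a constant direction we have $\psi=0$ and $\kappa=0$. Under the Serrin condition on $v^3$, Proposition \ref{energy} and Lemma \ref{hardy} then give only $E_k\le\exp\bigl(o(k^{1-\frac1p})\bigr)$. Theorem \ref{thmB} shows that a logarithmic bending compensates for this growth. We do not know how to do without it.

\end{document}
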